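# When a Relay Saves Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum energy per bit of the Gaussian relay channel is studied for a relay that hears the source no better than the destination does. It is determined exactly whenever the source–relay gain lies below an explicit threshold: there, no relaying strategy improves on direct transmission. The threshold is asymptotically exact when the relay–destination link is strong, and its distance from the direct gain has the right order when that link is weak. In particular, a relay that hears exactly as well as the destination always saves energy, however weak its own link.

## I. Introduction

In a battery-powered wireless network, bandwidth is often plentiful and energy is scarce. An idle node can assist a transmission by acting as a relay, but the energy it spends could have been given to the source instead. It is therefore natural to ask when a relay pays for itself.

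A relay that hears the source better than the destination does always pays, because it can decode first. This paper concerns the remaining case. Such a relay forwards noise along with the signal, so the destination faces a noise whose law depends on the past inputs. Koch, Lapidoth, and Sotiriadis [1] found the capacity per unit cost of a point-to-point channel with noise of this kind, and we adapt their approach to the relay channel.

### A. Channel Model

The source maps a uniformly distributed message $M$ to real inputs $X_1^n=(X_1,\dots,X_n)$. At time $k$ the relay observes $W_k$ and the destination observes $Y_k$, where

$$W_k=aX_k+N_k,\qquad Y_k=X_k+bU_k+Z_k. \tag{1}$$

The gains $a,b$ are positive. The noises $\{N_k\}$ and $\{Z_k\}$ are standard Gaussian and are independent of each other, over time, and of $M$. The relay sends $U_k=f_k(W_1^{k-1})$ for arbitrary measurable functions $f_k$, and the destination guesses $M$ from $Y_1^n$. Source and relay share the power constraint

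$$\frac1n\sum_{k=1}^n \mathsf E[X_k^2+U_k^2]\le \mathrm{SNR}. \tag{2}$$

### B. Capacity per Unit Cost

Let $C(\mathrm{SNR})$ be the capacity in nats under (2). The capacity per unit cost [2] is

$$\dot C=\sup_{\mathrm{SNR}>0}\frac{C(\mathrm{SNR})}{\mathrm{SNR}},$$

and the minimum energy per bit is $E_b/N_0=(\log 2)/(2\dot C)$. A silent relay gives $\dot C\ge 1/2$, which corresponds to $-1.59$ dB.

From the decode-forward and cut-set bounds of [3], El Gamal, Mohseni, and Zahedi [4] obtained

$$\max\left\{1,\frac{a^2(1+b^2)}{a^2+b^2}\right\}\le 2\dot C\le \frac{(1+a^2)(1+b^2)}{1+a^2+b^2}. \tag{3}$$

The two sides never meet. For some gains the lower bound has been improved by compress-forward and by linear relaying [4], most recently by Kosut, Effros, and Langberg [5].

At positive power the cut-set bound is known to be loose. This was shown by Wu and Özgür [6] for an orthogonal relay link (see also [7]), and by El Gamal, Gohari, and Nair [8] for the channel (1). The bound in [8] is an optimization problem whose low-power limit has, to our knowledge, not been worked out. We know of no pair $(a,b)$ with $a\le1$ for which $\dot C$ has been determined.

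### C. The Main Result

**Theorem 1.** *There is a universal constant $\delta>0$ such that, for the channel (1),*

$$\text{i)}\quad a^2\le 1-\frac{4b^4}{(1+2b^2)^2}\quad\Longrightarrow\quad \dot C=\frac12,$$

$$\text{ii)}\quad ab>1\quad\Longrightarrow\quad \dot C>\frac12,$$

$$\text{iii)}\quad b\le 1\ \text{ and }\ a^2\ge 1-\delta b^4\quad\Longrightarrow\quad \dot C>\frac12 .$$

The relay can degrade its observations at no cost in energy, using noise collected during idle channel uses. Hence $\dot C$ is nondecreasing in $a$, and there is a critical gain $a_*(b)=\sup\{a:\dot C=1/2\}$. Theorem 1 gives

$$\frac{1+4b^2}{(1+2b^2)^2}\le a_*^2(b)\le\min\{1,b^{-2}\}.$$

These bounds differ by a factor of at most $9/5$. Moreover,

$$\lim_{b\to\infty} b\,a_*(b)=1,\qquad\text{and}\qquad \delta b^4\le 1-a_*^2(b)\le 4b^4\quad\text{for } b\le1 .$$

Part iii) needs a new coding scheme. When $a\le1$ and $b\le1$, no energy is saved by decode-forward, by Gaussian compress-forward, or by any linear relay (Section III).

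The theorem does not give $a_*(b)$ exactly, and the constant $\delta$ produced by our proof is very small. Nor does it give $\dot C$ above the critical gain; Section III provides bounds there.

## II. Proof of Theorem 1

Section II-A derives an upper bound and proves Part i). Section II-B derives two lower bounds, and Section II-C evaluates them to prove Parts ii) and iii).

Let $\gamma$ denote the standard Gaussian law of the appropriate dimension. For a random vector $A$, write

$$\mathcal D(A|B)=\mathsf E\big[D(P_{A|B}\|\gamma)\big],$$

and write $\mathcal D(A)$ when there is no conditioning. This quantity obeys the chain rule, and $\mathcal D(A|B)\ge\frac12\mathsf E\|\mathsf E[A|B]\|^2$. If $S$ is a function of $B$, then

$$\mathcal D(A+S|B)=\mathcal D(A|B)+\tfrac12\mathsf E\|S\|^2+\mathsf E\langle A,S\rangle. \tag{4}$$

As in [1] and [2], we decompose mutual information around the law of the idle channel:

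$$I(A;B|V)=\mathcal D(A|B,V)-\mathcal D(A|V). \tag{5}$$

In [1], the first term collects the energy of both the signal and the noise it causes. The second term is controlled by splitting a Gaussian noise and applying data processing, and it is made negligible by sending pulses rarely. Lemma 1 below extends the noise-splitting step to a noise that may depend on the signal. Lemma 2 extends the rare pulses to a setting where a relay must locate them.

### A. Upper Bound

We use two published results. The Donsker–Varadhan formula states that $D(P\|Q)=\sup_g\{\mathsf E_P\,g-\log \mathsf E_Q\,e^g\}$, where the supremum is over bounded measurable $g$. Borell's reverse hypercontractive inequality [9] implies that, for independent standard Gaussians $Z,Z'$, for $0<\rho<1$ and $p=1-\rho^2$, and for $f$ bounded away from $0$ and $\infty$,

$$\frac1p\log \mathsf E[f(Z)^p]\le \mathsf E\Big[\log \mathsf E\big[f(\rho Z+\sqrt p\,Z')\,\big|\,Z\big]\Big]. \tag{6}$$

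Its use in converse proofs follows [10] and [7].

**Lemma 1.** *Let $(X,N,V)$ have any joint law with $X$ and $N$ real. Let $Z$ be standard Gaussian and independent of $(X,V)$. Then, for $0<\rho<1$,*

$$\mathcal D(\rho X+N|V)\le \mathcal D(X+Z|V)+\frac{\mathcal D(N|X,V)}{1-\rho^2}.$$

*Proof.* It suffices to treat constant $V$ and then average. Let $g$ be bounded with $\mathsf E_\gamma e^g=1$, and put

$$\tilde g(y)=\log \mathsf E\, e^{g(\rho y+\sqrt p Z')}.$$

Since $\rho Z+\sqrt pZ'$ is standard Gaussian, $\mathsf E_\gamma e^{\tilde g}=1$. The Donsker–Varadhan formula, followed by (6) with $f(z)=e^{g(\rho x+z)}$, gives

$$\begin{aligned}
\mathsf E[g(\rho x+N)|X=x]&\le \frac1pD(P_{N|X=x}\|\gamma)+\frac1p\log \mathsf E\, e^{pg(\rho x+Z)}\\
&\le \frac1pD(P_{N|X=x}\|\gamma)+\mathsf E\,\tilde g(x+Z).
\end{aligned}$$

Now average over $X$, use $\mathsf E\,\tilde g(X+Z)\le\mathcal D(X+Z)$, and take the supremum over $g$. ∎

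Fix a code. Let $\hat X_k=\mathsf E[X_k|W_1^{k-1}]$ and $\tilde X_k=X_k-\hat X_k$, and define

$$\tilde E=\sum_k \mathsf E\tilde X_k^2,\qquad x^2=\sum_k\mathsf E\hat X_k^2,\qquad u^2=\sum_k \mathsf E U_k^2,$$

with $x,u\ge0$. The total energy is $\tilde E+x^2+u^2$. Define also

$$\Delta=2I(M;Y_1^n)-\tilde E,\qquad \eta=I(N_1^n;Y_1^n|M).$$

Thus $\eta$ measures how much of the relay's noise reaches the destination.

The received energy limits $\eta$ in two ways. First, (5) gives $\eta\le\mathcal D(Y_1^n-X_1^n|M,N_1^n)$, that is,

$$2\eta\le b^2u^2. \tag{7}$$

Second, $I(M;Y_1^n)+\eta\le\mathcal D(Y_1^n|M,N_1^n)=\frac12\sum_k\mathsf E(X_k+bU_k)^2$. Since $\tilde X_k$ is orthogonal to $\hat X_k+bU_k$, this yields

$$\Delta+2\eta\le (x+bu)^2. \tag{8}$$

We next show that the relay cannot help without forwarding noise. Following [8], let $V_k=(W_1^{k-1},Y_{k+1}^n)$. The differences $I(M;Y_k|V_k)-I(M;W_k|V_k)$ telescope to $I(M;Y_1^n)-I(M;W_1^n)$, so

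$$I(M;Y_1^n)=\sum_{k=1}^n\Big[I(M;Y_k|V_k)+I(M;W_k|W_1^{k-1})-I(M;W_k|V_k)\Big]. \tag{9}$$

Let $\eta_k=\mathcal D(N_k|M,V_k)=I(N_k;M,V_k)$. The pair $(M,V_k)$ is a function of $(M,N_1^{k-1},Y_1^n)$, and $N_k$ is independent of $(M,N_1^{k-1})$. Hence $\eta_k\le I(N_k;Y_1^n|M,N_1^{k-1})$, and $\sum_k\eta_k\le\eta$.

Since $\tilde X_k$ is a function of $(M,V_k)$ and $\mathsf E[\tilde X_kN_k]=0$, identity (4) gives

$$\mathcal D(t\tilde X_k+N_k|M,V_k)=\eta_k+\tfrac{t^2}{2}\mathsf E\tilde X_k^2,\qquad t\in\mathbb R. \tag{10}$$

Both $U_k$ and $\hat X_k$ are functions of $W_1^{k-1}$, and $Z_k$ is independent of $(M,V_k)$. By (5) and (10), the three terms in (9) therefore satisfy

$$\begin{aligned}
I(M;Y_k|V_k)&=\tfrac12\mathsf E\tilde X_k^2-\mathcal D(\tilde X_k+Z_k|V_k),\\
I(M;W_k|W_1^{k-1})&\le \tfrac{a^2}2\mathsf E\tilde X_k^2,\\
I(M;W_k|V_k)&=\eta_k+\tfrac{a^2}2\mathsf E\tilde X_k^2-\mathcal D(a\tilde X_k+N_k|V_k).
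\end{aligned}$$

Apply Lemma 1 with $X=\tilde X_k$ and $N=(a-\rho)\tilde X_k+N_k$. Since $\mathcal D(N|\tilde X_k,V_k)\le\mathcal D(N|M,V_k)$, we obtain from (10) that

$$\mathcal D(a\tilde X_k+N_k|V_k)\le \mathcal D(\tilde X_k+Z_k|V_k)+\frac{\eta_k+\frac12(a-\rho)^2\mathsf E\tilde X_k^2}{1-\rho^2}.$$

Substituting into (9) gives, for every $0<\rho<1$,

$$(1-\rho^2)\Delta\le (a-\rho)^2\tilde E+2\rho^2\eta. \tag{11}$$

*Proof of Part i).* Take $\rho=a$ and put $s=\sqrt{1-a^2}$, so that (11) reads $s\Delta\le 2\eta(1-s^2)/s$. Adding $(1-s)$ times (8), and then using (7), we find

$$\begin{aligned}
\Delta&\le (1-s)\left[(x+bu)^2+\frac{2\eta}{s}\right]\\
&\le(1-s)\left[\frac{x^2}{1-s}+\frac{b^2u^2}{s}+\frac{b^2u^2}{s}\right]
= x^2+2b^2\,\frac{1-s}{s}\,u^2 .
\end{aligned}$$

The second line also uses the Cauchy–Schwarz inequality. The hypothesis of Part i) says that $s\ge 2b^2/(1+2b^2)$, which is equivalent to $2b^2(1-s)/s\le1$. Hence

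$$2I(M;Y_1^n)\le\tilde E+x^2+u^2\le n\,\mathrm{SNR}.$$

Fano's inequality gives $C(\mathrm{SNR})\le\mathrm{SNR}/2$ for every SNR, so $\dot C=1/2$. ∎

### B. Lower Bound

A *scheme* of length $\ell$ consists of a random input vector $\mathbf X\in\mathbb R^\ell$ and relay functions $f_1,\dots,f_\ell$. Restarting the relay every $\ell$ symbols creates a memoryless vector channel with an input cost. The coding theorem for that channel gives

$$\dot C\ge \frac{I(\mathbf X;\mathbf Y)}{\mathsf E[\|\mathbf X\|^2+\|\mathbf U\|^2]}=\frac{\mathcal D(\mathbf Y|\mathbf X)-\mathcal D(\mathbf Y)}{\mathsf E[\|\mathbf X\|^2+\|\mathbf U\|^2]}. \tag{12}$$

Our first bound uses a linear scheme from the rank-one class studied in [4], [5]. Let $\theta\sim\mathcal N(0,v)$ and $\psi(y)=\zeta y/(1+\zeta y)$, where $v,\zeta>0$. Set

$$X_k=\frac{\theta}{\sqrt\ell},\qquad U_k=\frac ab\sum_{j<k}\frac{\psi(1-j/\ell)}{\ell-j}\,W_j .$$

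Write $A_1=\int_0^1\psi\,dy$, $A_2=\int_0^1\psi^2dy$, and $A_3=\int_0^1(\psi^2/y)\,dy$. As $\ell\to\infty$, the statistic $\ell^{-1/2}\sum_kY_k$ becomes $(1+a^2A_1)\theta$ plus independent Gaussian noise of variance $1+a^2A_2$.

The relay's energy due to its noise tends to $a^2A_3/b^2$. Its energy due to $\theta$ is at most $a^4\zeta^2v/b^2$, because $\psi(y)\le\zeta y$. Thus (12) gives

$$2\dot C\ge\frac{\log\left(1+v\,\dfrac{(1+a^2A_1)^2}{1+a^2A_2}\right)}{v+a^4\zeta^2v/b^2+a^2A_3/b^2}. \tag{13}$$

Our second bound removes the term $\mathcal D(\mathbf Y)$ from (12) by making transmissions rare. The difficulty is that the relay must know where the pulses are before it can help. The next lemma shows that it can find them, provided it accumulates enough divergence while it is silent.

**Lemma 2.** *Consider a scheme in which $\mathbf X$ takes finitely many values and the relay functions are bounded. Let $\mathcal H$ be a set of times $k$ at which $f_k\equiv0$. If*

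$$\mathcal D(\mathbf Y)<\sum_{k\in\mathcal H}\mathcal D(W_k|W_1^{k-1}), \tag{14}$$

*then*

$$\dot C\ge\frac{\mathcal D(\mathbf Y|\mathbf X)}{\mathsf E[\|\mathbf X\|^2+\|\mathbf U\|^2]}. \tag{15}$$

*Proof.* By (14), we can choose $r_1,\dots,r_\ell\ge0$ with $\sum_kr_k\ge\mathcal D(\mathbf Y)$ such that every positive $r_k$ has $k\in\mathcal H$ and $r_k<\mathcal D(W_k|W_1^{k-1})$.

*The code.* Run the scheme independently $T$ times in series and $m$ times in parallel. This gives $T\ell$ stages, each involving vectors of length $m$. Extend $r_t$ periodically, let $L_t=\lceil e^{mr_t}\rceil$, and let the source draw independent indices $J_t$ uniformly from $\{1,\dots,L_t\}$.

Stage $t$ occupies $L_1\cdots L_t$ slots of $m$ channel uses each, labeled by the tuples $(j_1,\dots,j_t)$. The source sends its stage-$t$ vector in slot $(J_1,\dots,J_t)$ and is silent in the other slots.

The relay keeps an estimate of $J_1^{t-1}$. If $L_t=1$, this estimate specifies the slot, and the relay transmits and listens there. If $L_t>1$, the relay is silent. Among the $L_t$ slots that extend its estimate, it then selects the one with the largest likelihood ratio against $\gamma$, computed from the scheme's conditional law given the observations it has retained.

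*The relay finds the slots.* Consider an ideal system in which the relay is told $J_t$ after each stage. At a stage with $r_t>0$, the law of large numbers shows that, for some $\epsilon>0$, the likelihood ratio of the true slot exceeds $e^{m(r_t+\epsilon)}$ with probability tending to one.

Every other slot contains fresh noise, so by Markov's inequality its ratio exceeds this value with probability at most $e^{-m(r_t+\epsilon)}$. By the union bound, for fixed $T$ the real and ideal systems coincide with probability $1-o(1)$ as $m\to\infty$.

*Information in the ideal system.* Let $\Theta$ consist of all the indices and source vectors, and let $\mathbb Y$ be the destination's entire output. The unused slots contain only noise, so

$$\mathcal D(\mathbb Y|\Theta)=mT\,\mathcal D(\mathbf Y|\mathbf X).$$

For a path $j=(j_1,\dots,j_{T\ell})$, let $\mathbb Y[j]$ be the contents of the slots along $j$. Let $\Lambda_t$ be the density, with respect to $\gamma$, of the first $t$ stages of $\mathbb Y[J]$, and let $\Lambda_0=1$. The density of $\mathbb Y$ with respect to $\gamma$ is the average of $\Lambda_{T\ell}(\mathbb Y[j])$ over all paths.

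Condition on $J$ and $\mathbb Y[J]$. If the longest common prefix of $j$ and $J$ has length $t$, then the later slots along $j$ contain independent noise. The conditional mean of $\Lambda_{T\ell}(\mathbb Y[j])$ is then $\Lambda_t(\mathbb Y[J])$. Such paths make up a fraction at most $1/(L_1\cdots L_t)$ of all paths. Jensen's inequality, used as in the resolvability argument of [11], gives

$$\mathcal D(\mathbb Y)\le \mathsf E\log\sum_{t=0}^{T\ell}\frac{\Lambda_t(\mathbb Y[J])}{L_1\cdots L_t}.$$

Write $t=q\ell+k$ with $0\le k<\ell$. By the law of large numbers, $1/m$ times the logarithm of the $t$-th summand converges in $L^1$ to

$$q\Big(\mathcal D(\mathbf Y)-\sum_{i=1}^{\ell}r_i\Big)+\mathcal D(Y_1^k)-\sum_{i=1}^kr_i\ \le\ \mathcal D(\mathbf Y).$$

The number of summands is fixed, so $\mathcal D(\mathbb Y)\le m\,\mathcal D(\mathbf Y)+o(m)$. By (5),

$$I(\Theta;\mathbb Y)\ge m\big[T\,\mathcal D(\mathbf Y|\mathbf X)-\mathcal D(\mathbf Y)\big]-o(m).$$

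*The real system.* The variable $\Theta$ takes $e^{O(m)}$ values. Conditioning on whether the two systems coincide therefore shows that their equivocations of $\Theta$ differ by at most $\log2+o(m)$. Their energies differ by $o(m)$, because the relay functions are bounded and the relay uses at most one slot per stage. Apply (12) to the real system, and let first $m$ and then $T$ tend to infinity. ∎

### C. Asymptotic Analysis

*Proof of Part ii).* In (13), take $v=a^2\zeta$ and let $\zeta\downarrow0$. Then $A_1=\zeta/2+O(\zeta^2)$, $A_2=O(\zeta^2)$, and $A_3=\zeta^2/2+O(\zeta^3)$. The numerator of (13) exceeds its denominator by

$$\frac{a^2\zeta^2}{2}\left(a^2-\frac1{b^2}\right)+O(\zeta^3),$$

which is positive for small $\zeta$ when $ab>1$. ∎

*Proof of Part iii).* For $a>1$ the claim follows from (3), so assume $1/2\le a^2\le1$ and $b\le1$. We construct a scheme in which a relay signal received with amplitude $\varepsilon$ lowers $\mathcal D(\mathbf Y)$ by an amount of order $\varepsilon$, at an energy cost of order $\varepsilon^2/b^2$. The resulting slack in (14) is then spent on a coherent pulse.

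*1) Constants.* Let $\alpha,\omega$ be independent uniform signs, observed as $y=\omega+Z$ and $y'=\omega+\alpha+Z'$. Let $\hat\alpha,\hat\omega$ be their posterior means. The posterior law $\pi$ is proportional to $\exp(\omega(y+y')+\alpha y'-\alpha\omega)$, so

$$\pi_{++}\pi_{--}=e^{-4}\,\pi_{+-}\pi_{-+}.$$

The posterior covariance $4(\pi_{++}\pi_{--}-\pi_{+-}\pi_{-+})$ is therefore negative. Since $\mathsf E[\alpha\omega]=0$, it follows that $\mathsf E[\hat\alpha\hat\omega]>0$. Put

$$c=\tfrac14\big(\mathsf E[\hat\alpha\hat\omega]\big)^2,\qquad \lambda=\frac c8,\qquad \varepsilon=\frac{cb^4}{8},\qquad \delta=\frac{c^3}{900}.$$

Here $c\in(0,1/4]$ is a universal constant.

*2) The scheme.* Let $d$ be large, and let $\omega_i,\alpha_i$, $1\le i\le 2d$, be independent uniform signs. The scheme has four phases.

- In Phase 1, the source sends each $\omega_i$. The relay is silent and records the sign $\sigma_i$ of its observation.
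- In Phase 2, for each of the $d^2$ pairs $i\le d<j$, the source sends $\sqrt{\lambda/d}\,\alpha_i\alpha_j$ and the relay sends $-(\varepsilon/b)\sqrt{\lambda/d}\,\sigma_i\sigma_j$.
- In Phase 3, the source sends each $\omega_i+\alpha_i$. The relay is silent.
- In Phase 4, the source sends one constant $\xi$ and the relay sends $b\xi$.

We choose $\xi$ so that the energy received in Phase 4 is

$$E_4=(1+b^2)^2\xi^2=\frac{\lambda c\,\varepsilon d}{2}=\frac{c^3b^4d}{128}.$$

Phase 4 then costs $E_4/(1+b^2)$. In Phases 1–3 the source spends $E_0=(6+\lambda)d\le7d$ and the relay spends $\lambda\varepsilon^2d/b^2=b^2E_4/4$. We let $\mathcal H$ consist of Phases 1 and 3.

*3) The destination's divergence.* Let $\mathbf Y_t$ be the destination's output in Phases 1–3 when $\varepsilon$ is replaced by $t\in[0,\varepsilon]$, and let $F(t)=\mathcal D(\mathbf Y_t)$. We have $\mathbf Y_t=\mathbf A+t\mathbf B+\mathbf Z$, where the pair $(\mathbf A,\mathbf B)$ takes finitely many values and is independent of $\mathbf Z$.

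If $q_t$ is the density of $\mathbf Y_t$ with respect to $\gamma$, then $F(t)=\mathsf E\log q_t(\mathbf Y_t)$. Moreover $\int\partial_tq_t\,d\gamma=0$ and $\nabla\log q_t(\mathbf Y_t)=\mathsf E[\mathbf A+t\mathbf B|\mathbf Y_t]$. Hence

$$F'(t)=\mathsf E\big\langle \mathsf E[\mathbf A+t\mathbf B|\mathbf Y_t],\mathbf B\big\rangle .$$

Let $P=\alpha_1\alpha_{d+1}$ and $Q=\sigma_1\sigma_{d+1}$, and let $\hat P,\hat Q$ be their conditional means given $\mathbf Y_t$. All $d^2$ pairs contribute equally by symmetry, so

$$F'(t)=-\lambda d\,\big(\mathsf E[\hat P\hat Q]-t\,\mathsf E[\hat Q^2]\big). \tag{16}$$

Let $S$ be the destination's output in Phases 1 and 3, and let $\bar P,\bar Q$ be the conditional means of $P,Q$ given $S$. Given $S$, the pairs $(\alpha_i,\sigma_i)$ are independent. Also $\mathsf E[\sigma_i|S]=\varrho\,\mathsf E[\omega_i|S]$, where $\varrho=\Pr(|N_1|<a)>1/2$. Therefore

$$\mathsf E[\bar P\bar Q]=\varrho^2\big(\mathsf E[\hat\alpha\hat\omega]\big)^2\ge c .$$

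Phase 2 changes this correlation only slightly. The $d$ quadruples $\Xi_i=(\alpha_i,\sigma_i,\alpha_{d+i},\sigma_{d+i})$ are independent given $S$. By symmetry and (5),

$$d\,I(\Xi_1;\mathbf Y_t|S)\le I(\Xi_1^d;\mathbf Y_t|S)\le\tfrac12\lambda d(1+t^2)\le\lambda d .$$

Pinsker's inequality now shows that $\mathsf E(\hat P-\bar P)^2$ and $\mathsf E(\hat Q-\bar Q)^2$ are each at most $2\lambda$. Both differences are orthogonal to functions of $S$, so

$$\mathsf E[\hat P\hat Q]=\mathsf E[\bar P\bar Q]+\mathsf E[(\hat P-\bar P)(\hat Q-\bar Q)]\ge c-2\lambda=\tfrac34c .$$

Since $t\le c/8$, (16) gives $F'(t)\le-\lambda cd/2$, and thus $F(\varepsilon)\le F(0)-E_4$. Phase 4 adds $E_4/2$ to the divergence. For the whole scheme, then,

$$\mathcal D(\mathbf Y)\le F(0)-E_4/2. \tag{17}$$

*4) The relay's divergence.* In Phases 1–3 the relay observes $a\mathbf A+\mathbf N$. Since $a\le1$, we have $I(\mathbf A;a\mathbf A+\mathbf N)\le I(\mathbf A;\mathbf A+\mathbf Z)$. By (5),

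$$\mathcal D(a\mathbf A+\mathbf N)\ge F(0)-\tfrac12(1-a^2)E_0 .$$

We must subtract the contribution of the relay's Phase-2 observation $\mathbf W^{(2)}$. This observation is independent of Phase 1, so its contribution is $\mathcal D(\mathbf W^{(2)})$. We bound it by the second-moment method for spiked matrices (see, e.g., [12]).

Let $K,K'$ be independent sums of $d$ uniform signs. Using $D\le\log(1+\chi^2)$ and $\mathsf E e^{tK}\le e^{t^2d/2}$,

$$e^{\mathcal D(\mathbf W^{(2)})}\le \mathsf E\, e^{a^2\lambda KK'/d}\le \mathsf E\, e^{\lambda^2K^2/(2d)}=\mathsf E\, e^{\lambda ZK/\sqrt d}\le \mathsf E\, e^{\lambda^2Z^2/2}=\frac1{\sqrt{1-\lambda^2}} .$$

In particular $\mathcal D(\mathbf W^{(2)})\le1$, and the chain rule gives

$$\sum_{k\in\mathcal H}\mathcal D(W_k|W_1^{k-1})\ge F(0)-\tfrac72(1-a^2)d-1. \tag{18}$$

*5) Conclusion.* If $1-a^2\le\delta b^4$, then $7(1-a^2)<c^3b^4/128=E_4/d$. For large $d$, (17) and (18) therefore imply (14), and Lemma 2 applies.

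The relay's Phase-2 signal is uncorrelated with the source's, so

$$2\mathcal D(\mathbf Y|\mathbf X)\ge\mathsf E\|\mathsf E[\mathbf Y|\mathbf X]\|^2\ge E_0+E_4.$$

Thus (15) gives

$$2\dot C\ge\frac{E_0+E_4}{E_0+E_4\left(\dfrac{b^2}4+\dfrac1{1+b^2}\right)}>1,$$

where the last step uses $1/(1+b^2)\le1-b^2/2$ for $b\le1$. This completes the proof of Theorem 1. ∎

## III. Results Above the Critical Gain

The bounds of Section II also control how much energy the relay can save, and they lead to the exact threshold for linear relays.

**Theorem 2.** *For the channel (1), the following hold.*

*i) For all $a,b>0$,*

$$2\dot C\le\inf_{0<\rho<1}\max\big\{1+(a-\rho)^2,\ \rho^2(1+b^2)\big\}. \tag{19}$$

*For $a\le1$ this is strictly smaller than the cut-set bound in (3).*

*ii) If $a\downarrow0$ with $\beta=ab>1$ fixed, then*

$$\frac34\Big(1-\frac1\beta\Big)^2\le\liminf\frac{2\dot C-1}{a^2}\le\limsup\frac{2\dot C-1}{a^2}\le\Big(1-\frac1\beta\Big)^2 .$$

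*iii) A relay restricted to linear functions $f_k$ can save energy if, and only if, $ab>1$.*

Part ii) determines the saving from a weak relay to within a factor of $4/3$. For the same limit the cut-set bound gives $1$, whatever the value of $\beta$.

*Proof.* i) Add $\rho^2$ times (8) to (11). This gives

$$\Delta\le(a-\rho)^2\tilde E+\rho^2(x+bu)^2\le(a-\rho)^2\tilde E+\rho^2(1+b^2)(x^2+u^2),$$

and (19) follows by Fano's inequality.

For the comparison, let $g=\sqrt{1+a^2+b^2}$. Both terms in (19) lie below the cut-set bound if $|a-\rho|<ab/g$ and $\rho<\sqrt{1+a^2}/g$. For $a\le1$ we have $0<a(g-b)<\sqrt{1+a^2}$, so any $\rho$ slightly above $a(g-b)/g$ satisfies both conditions.

ii) The upper bound is (19) with $\rho=(1+b^2)^{-1/2}$. For the lower bound, take $v=a^2\zeta/\beta^2$ in (13) and expand in $a$. Since $A_2+A_3/\zeta=A_1$,

$$\liminf\frac{2\dot C-1}{a^2}\ge 2A_1-A_2-\frac{A_3}{\zeta}-\frac{\zeta}{2\beta^2}=A_1-\frac{\zeta}{2\beta^2}.$$

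By the Cauchy–Schwarz inequality,

$$A_1\ge\frac{\big(\int_0^1\zeta y\,dy\big)^2}{\int_0^1\zeta y(1+\zeta y)\,dy}=\frac{3\zeta}{6+4\zeta}.$$

The choice $\zeta=3(\beta-1)/2$ gives the claim.

iii) Sufficiency was shown in the proof of Theorem 1 ii). For necessity, let $\mathbf U=\mathsf G\mathbf W$ with $\mathsf G$ strictly lower triangular. Let $\mu_j$ be the squared singular values of $\mathsf I+ab\,\mathsf G$. Then $\prod_j\mu_j=1$ and

$$\sum_j(\mu_j-1)=a^2b^2\operatorname{tr}(\mathsf G\mathsf G^{\mathsf T})\le a^2b^2\,\mathsf E\|\mathbf U\|^2.$$

Let $s_j$ be the input energy along the $j$-th right singular vector. Revealing $\mathbf N$ to the destination gives $2I(\mathbf X;\mathbf Y)\le\sum_j\log(1+\mu_js_j)$. Next,

$$\log(1+\mu s)\le s+\mu-1-\log\mu .$$

For $\mu\le1$ this is clear. For $\mu>1$ it follows from $\log(1/\mu+s)\le 1/\mu+s-1$ and $2\log\mu\le\mu-1/\mu$. Summing over $j$ yields

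$$2I(\mathbf X;\mathbf Y)\le\mathsf E\|\mathbf X\|^2+a^2b^2\,\mathsf E\|\mathbf U\|^2,$$

so no energy is saved when $ab\le1$. ∎

Gaussian compress-forward also fails when $ab\le1$. With source power $P_s$ and relay power $P_r$, its rate [4] is

$$\frac12\log\left(1+P_s+\frac{a^2b^2P_sP_r}{1+(1+a^2)P_s+b^2P_r}\right)\le\frac12\log\big((1+P_s)(1+P_r)\big)\le\frac{P_s+P_r}{2}.$$

Decode-forward saves energy only when $a>1$. Thus, for $b\le1$ and $1-\delta b^4\le a^2\le1$, none of these three strategies achieves the minimum energy per bit.

## References

[1] T. Koch, A. Lapidoth, and P. P. Sotiriadis, "A channel that heats up," arXiv:0704.2680, 2007.

[2] S. Verdú, "On channel capacity per unit cost," *IEEE Trans. Inf. Theory*, vol. 36, 1990.

[3] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[4] A. El Gamal, M. Mohseni, and S. Zahedi, "Bounds on capacity and minimum energy-per-bit for AWGN relay channels," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

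[5] O. Kosut, M. Effros, and M. Langberg, "Nobody expects a differential equation: Minimum energy-per-bit for the Gaussian relay channel with rank-1 linear relaying," arXiv:2401.15495, 2024.

[6] X. Wu and A. Özgür, "Cut-set bound is loose for Gaussian relay networks," arXiv:1606.01374, 2016.

[7] J. Liu and A. Özgür, "Capacity upper bounds for the relay channel via reverse hypercontractivity," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[8] A. El Gamal, A. Gohari, and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," arXiv:2101.11139, 2021.

[9] C. Borell, "Positivity improving operators and hypercontractivity," *Math. Z.*, vol. 180, 1982.

[10] J. Liu, R. van Handel, and S. Verdú, "Second-order converses via reverse hypercontractivity," *Math. Stat. Learn.*, vol. 2, 2019.

[11] J. Hou and G. Kramer, "Informational divergence approximations to product distributions," in *Proc. Canadian Workshop on Information Theory*, 2013.

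[12] A. Perry, A. S. Wein, A. S. Bandeira, and A. Moitra, "Optimality and sub-optimality of PCA I: Spiked random matrix models," *Ann. Statist.*, vol. 46, 2018.
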